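# A short proof of the Shelah–Väisänen theorem on the number of $L_{\infty\kappa}$-equivalent models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be weakly compact, and let $\mathrm{No}(M)$ be the number of isomorphism types of structures of size $\kappa$ that are $L_{\infty\kappa}$-equivalent to a structure $M$ of size $\kappa$. Shelah and Väisänen proved that the possible values of $\mathrm{No}(M)$ are exactly the possible numbers of classes of $\Sigma^1_1$ equivalence relations on $2^\kappa$. We give a short, self-contained proof. Our models are inverse systems of graph-theoretic trees. The main step is that every such system has a thread, which we find by applying a partition relation and taking midpoints.

## 1. Introduction

### Known results

Scott [Sc] proved that $\mathrm{No}(M)=1$ for countable $M$. If $V=L$ and $\kappa$ is regular, uncountable and not weakly compact, then $\mathrm{No}(M)\in\{1,2^\kappa\}$. This is due to Palyutin for $\aleph_1$ and to Shelah [S1] in general. For weakly compact $\kappa$, Shelah [S2] showed that every nonzero cardinal $\le\kappa$ occurs as a value.

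Let $2^\alpha$ denote the set of functions $\alpha\to 2$. For inaccessible $\kappa$, an equivalence relation $E$ on $2^\kappa$ is $\Sigma^1_1$ if there are a first-order sentence $\varphi$ and a set $P\subseteq V_\kappa$ such that
$$s\mathrel{E}t\iff (V_\kappa,\in,P,s,t,r)\models\varphi\ \text{ for some } r\in 2^\kappa. \tag{1}$$

**Theorem (Shelah–Väisänen [SV1]).** *Let $\kappa$ be weakly compact and let $\mu$ be a nonzero cardinal. There is a $\Sigma^1_1$ equivalence relation on $2^\kappa$ with exactly $\mu$ classes if and only if $\mathrm{No}(M)=\mu$ for some $M$ of cardinality $\kappa$.*

The possible numbers of classes are studied by forcing in [SV2].

The only earlier proof of the theorem that I know is the one in [SV1]. It builds a family of partial maps of $\kappa$ by ordinal arithmetic and analyses their finite compositions at length. It then classifies certain small substructures of the resulting model and applies $\Pi^1_1$-indescribability.

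### What we prove

Structures are relational, with any number of symbols, each of arity $<\kappa$.

For an infinite ordinal $\lambda<\kappa$, the game $\mathrm{EF}_\lambda(M,N)$ has $\lambda$ rounds. In each round, player I picks a subset of $M$ or of $N$ of size $<\kappa$. Player II answers with a partial isomorphism from $M$ to $N$ that extends her earlier answers and covers the chosen set. She wins if she can always answer.

Write $M\equiv_\lambda N$ if II has a winning strategy, and define $\mathrm{No}_\lambda(M)$ like $\mathrm{No}(M)$, using $\equiv_\lambda$. Clearly $\equiv_\lambda$ implies $\equiv_\omega$. By Karp's back-and-forth theorem (see [D]), $\equiv_\omega$ is $L_{\infty\kappa}$-equivalence, so $\mathrm{No}_\omega=\mathrm{No}$.

**Theorem A.** *Let $\kappa$ be weakly compact and let $E$ be a $\Sigma^1_1$ equivalence relation on $2^\kappa$. There are structures $M_s$ $(s\in2^\kappa)$ of cardinality $\kappa$, with a single ternary relation, such that:*

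1. *$M_s\cong M_t$ if and only if $s\mathrel{E}t$;*
2. *$M_s\equiv_\lambda M_t$ for all $s,t$ and all infinite $\lambda<\kappa$;*
3. *up to isomorphism, the $M_s$ are exactly the models of one sentence of $L_{\kappa^+\omega}$.*

It follows that $\mathrm{No}_\lambda(M_s)$ is the number of $E$-classes, for every infinite $\lambda<\kappa$.

**Theorem B.** *Let $\kappa$ be inaccessible, $\omega\le\lambda<\kappa$, and $|M|=\kappa$. Some $\Sigma^1_1$ equivalence relation on $2^\kappa$ has exactly $\mathrm{No}_\lambda(M)$ classes.*

Taking $\lambda=\omega$ in both theorems gives the Shelah–Väisänen theorem.

Besides Karp's theorem, we quote only two standard properties of a weakly compact cardinal $\kappa$ (see [K, §§4, 7]):

- $\kappa$ is Mahlo: it is inaccessible, and the inaccessibles below it form a stationary set.
- $\kappa\to(\kappa)^3_\omega$: every colouring of $[\kappa]^3$ by natural numbers is constant on $[H]^3$ for some unbounded $H\subseteq\kappa$.

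### What is new, and what is borrowed

The main contribution is the proof. Unique path lifting in trees (Lemma 3) replaces the construction and analysis of the partial maps. A midpoint argument (Lemma 1) replaces the classification of substructures and the use of indescribability.

The conclusions are also slightly stronger than those of [SV1]; I compare with its arXiv version. There the models are built for one $\lambda$ fixed in advance, whereas ours work for all $\lambda<\kappa$ at once. There it is shown to be consistent that the possible values of $\mathrm{No}_\lambda$ do not depend on $\lambda$, whereas Theorems A and B prove this for every weakly compact $\kappa$. Section 5 records a by-product for other cardinals.

From [SV1] I take the three-part plan of Theorem A. I also take the idea of indexing partial isomorphisms by initial segments of $(s,t,r)$ together with a record of where $\varphi$ reflects. Inverse systems of groups were used to compute $\mathrm{No}(M)$ at singular cardinals in [S3, SV3]. The stabilisation of path lengths in §3.4 is the usual argument for inverse limits of free groups, as in [LS, §3]. Lemma 3 is the classical construction of universal covers of graphs.

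## 2. Inverse systems of trees have threads

A *tree* is a nonempty connected graph without cycles, with its path metric $d$.

An *inverse system of trees* consists of trees $X_\alpha$ $(\alpha<\kappa)$ and maps $\pi_{\alpha\beta}\colon X_\beta\to X_\alpha$ $(\alpha\le\beta<\kappa)$ that send edges to edges and satisfy
$$\pi_{\alpha\alpha}=\mathrm{id},\qquad \pi_{\alpha\beta}\pi_{\beta\gamma}=\pi_{\alpha\gamma}.$$
These maps do not increase distances. A *thread* is a sequence of vertices $x_\alpha\in X_\alpha$ with $\pi_{\alpha\beta}(x_\beta)=x_\alpha$ for all $\alpha\le\beta$.

Call a vertex $m$ a *midpoint* of $x$ and $y$ if it is within distance $d(x,y)/2$ of both. It then lies halfway along the unique path from $x$ to $y$, so a pair has at most one midpoint.

Suppose $x,y,z$ are pairwise at distance $n$. The three paths between them share a vertex $m$. Any two of the numbers $d(x,m),d(y,m),d(z,m)$ sum to $n$, so $m$ is the midpoint of all three pairs. Consequently, if $(y_i)$ is an infinite family with $d(y_i,y_j)=n$ for all $i\ne j$, then one vertex is the midpoint of all these pairs. We allow $n=0$.

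**Lemma 1.** *If $\kappa$ is weakly compact, every inverse system of trees of length $\kappa$ has a thread.*

*Proof.* Pick any $z_\beta\in X_\beta$ for each $\beta<\kappa$. Colour the triple $\alpha<\beta<\gamma$ by
$$d\big(\pi_{\alpha\beta}(z_\beta),\,\pi_{\alpha\gamma}(z_\gamma)\big).$$
Let $H$ be unbounded and homogeneous, with colour $n$. For $\alpha\in H$, the vertices $\pi_{\alpha\beta}(z_\beta)$ with $\alpha<\beta\in H$ are pairwise at distance $n$. Let $m_\alpha$ be their common midpoint.

Given $\alpha<\beta$ in $H$, choose $\gamma<\delta$ in $H$ above $\beta$. The vertex $m_\beta$ is within $n/2$ of $\pi_{\beta\gamma}(z_\gamma)$ and $\pi_{\beta\delta}(z_\delta)$. So $\pi_{\alpha\beta}(m_\beta)$ is within $n/2$ of $\pi_{\alpha\gamma}(z_\gamma)$ and $\pi_{\alpha\delta}(z_\delta)$. These two vertices are at distance $n$, so $\pi_{\alpha\beta}(m_\beta)=m_\alpha$.

For arbitrary $\alpha<\kappa$, put $x_\alpha=\pi_{\alpha\beta}(m_\beta)$ for any $\beta\in H$ above $\alpha$. This is a thread. ∎

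## 3. Proof of Theorem A

Fix $\varphi$ and $P$ as in (1). For each $\alpha$ we define a multigraph on $2^\alpha$ whose edges, called links, approximate witnesses for $E$. The structure $M_s$ will be the inverse system of the trees obtained by unfolding these multigraphs from the vertices $s{\restriction}\alpha$. We first use $\kappa$ relation symbols, and reduce to one in §3.5.

### 3.1. Links

For $\alpha\le\kappa$, an *$\alpha$-link* is a quadruple $a=(s,t,r,f)$ with $s,t,r\in2^\alpha$ and $f\colon\alpha\to\kappa$ that satisfies the following condition.

> $(*)$ For every inaccessible $\delta<\kappa$ with $\delta\le\alpha$ and $f[\delta]\subseteq\delta$, we have $(V_\delta,\in,P\cap V_\delta,s{\restriction}\delta,t{\restriction}\delta,r{\restriction}\delta)\models\varphi$.

The *ends* of $a$ are $s$ and $t$, which may coincide. We say that $a$ *joins* $u$ and $v$ if $\{u,v\}=\{s,t\}$.

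Quadruples are restricted coordinatewise. A restriction of a link is a link, and a quadruple of length $\kappa$ is a link if all its proper restrictions are. Since $\kappa^{<\kappa}=\kappa$, there are at most $\kappa$ links of length $<\kappa$.

**Lemma 2.** *For $s,t\in2^\kappa$, we have $s\mathrel{E}t$ if and only if some $\kappa$-link joins $s$ and $t$.*

*Proof.* Given $s,t,r$, let $C$ be the club of limit ordinals $\delta<\kappa$ for which $V_\delta$ is the universe of an elementary substructure of $(V_\kappa,\in,P,s,t,r)$.

If $r$ witnesses $s\mathrel{E}t$, let $f(\xi)$ be the least member of $C$ above $\xi$. Every inaccessible $\delta<\kappa$ closed under $f$ lies in $C$, so $(s,t,r,f)$ is a link.

Conversely, let $(s,t,r,f)$ be a $\kappa$-link. Since $\kappa$ is Mahlo, some inaccessible $\delta\in C$ is closed under $f$. By $(*)$ and elementarity, $r$ witnesses $s\mathrel{E}t$. The order of the ends does not matter, because $E$ is symmetric. ∎

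### 3.2. Labelled trees

For $\alpha<\kappa$, an *$\alpha$-tree* is a tree whose vertices are labelled by elements of $2^\alpha$ and whose edges are labelled by $\alpha$-links, subject to two rules. Here $\ell(x)$ denotes the label of $x$.

- The label of an edge $xy$ joins $\ell(x)$ and $\ell(y)$.
- If $\ell(x)$ is an end of an $\alpha$-link $a$, then exactly one edge at $x$ is labelled $a$. We write $x\cdot a$ for the other vertex of that edge.

An $\alpha$-tree has at most $\kappa$ vertices, since it is connected and all degrees are at most $\kappa$.

For $\alpha\le\beta$, a *morphism* from a $\beta$-tree to an $\alpha$-tree is a map $h$ that sends edges to edges and restricts all labels to $\alpha$. That is,
$$\ell(h(x))=\ell(x){\restriction}\alpha,\qquad h(x\cdot a)=h(x)\cdot(a{\restriction}\alpha).$$
A composite of morphisms is a morphism.

**Lemma 3.** *Let $\alpha\le\beta<\kappa$.*

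*(a) Every $u\in2^\alpha$ labels a vertex of some $\alpha$-tree.*

*(b) Let $x$ be a vertex of a $\beta$-tree $X$, and let $y$ be a vertex of an $\alpha$-tree $Y$ with $\ell(y)=\ell(x){\restriction}\alpha$. There is a unique morphism $h\colon X\to Y$ with $h(x)=y$. If $\alpha=\beta$, it is an isomorphism.*

*Proof.* (a) Take as vertices the finite sequences $(u_0,a_1,u_1,\dots,a_n,u_n)$ in which $u_0=u$, each $a_i$ is an $\alpha$-link joining $u_{i-1}$ and $u_i$, and $a_i\ne a_{i+1}$. Label such a sequence by $u_n$. If $n>0$, connect it to $(u_0,a_1,\dots,u_{n-1})$ by an edge labelled $a_n$. This is a tree satisfying both rules.

(b) Define $h$ by recursion on the distance from $x$, starting with $h(x)=y$. If $z\cdot a$ is one step further from $x$ than $z$, we must put
$$h(z\cdot a)=h(z)\cdot(a{\restriction}\alpha).$$
The right side exists and has the correct label, because $a{\restriction}\alpha$ joins $\ell(z){\restriction}\alpha$ and $\ell(z\cdot a){\restriction}\alpha$. Since $X$ is a tree, the recursion treats each vertex and each edge exactly once. This proves existence and uniqueness.

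If $\alpha=\beta$, uniqueness shows that the morphism sending $y$ to $x$ is inverse to $h$. ∎

### 3.3. Towers

A *tower* is an inverse system of trees in which each $X_\alpha$ is an $\alpha$-tree and each $\pi_{\alpha\beta}$ is a morphism. For any thread $(x_\alpha)$ of a tower there is an $s\in2^\kappa$ with $\ell(x_\alpha)=s{\restriction}\alpha$ for all $\alpha$. We then call it an *$s$-thread*.

We regard a tower as a structure whose universe is the disjoint union of its *levels* $X_\alpha$. It has a unary predicate for each possible vertex label, a binary relation for each possible edge label, and one binary relation that is the union of the graphs of the $\pi_{\alpha\beta}$. Both the universe and the vocabulary have size $\kappa$.

Being a tower is expressed by a sentence of $L_{\kappa^+\omega}$. Indeed, "$x$ is on level $\alpha$" and "$x$ is adjacent to $y$" are disjunctions of at most $\kappa$ atomic formulas. In terms of these, connectedness of a level uses a countable disjunction. Saying that every element has a label uses a disjunction of size $\kappa$. The remaining requirements are $\kappa$ many first-order conditions on these formulas and the given symbols.

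**Definition of $M_s$.** For each $\alpha<\kappa$, choose an $\alpha$-tree $X_\alpha$ with a vertex $x_\alpha$ labelled $s{\restriction}\alpha$. Let $\pi_{\alpha\beta}$ be the morphism sending $x_\beta$ to $x_\alpha$. By uniqueness in Lemma 3, these maps form an inverse system. This is the tower $M_s$, and $(x_\alpha)$ is an $s$-thread of it.

**Lemma 4.** *Let $X$ be a tower with an $s$-thread $(x_\alpha)$, and let $Y$ be a tower with a $t$-thread $(y_\alpha)$. For $\gamma\le\kappa$, each $\gamma$-link $a$ joining $s{\restriction}\gamma$ and $t{\restriction}\gamma$ determines an isomorphism of substructures*
$$p_a\colon\bigcup_{\alpha<\gamma}X_\alpha\to\bigcup_{\alpha<\gamma}Y_\alpha.$$
*If $a$ is a restriction of another such link $b$, then $p_a\subseteq p_b$.*

*Proof.* For $\alpha<\gamma$, put $y'_\alpha=y_\alpha\cdot(a{\restriction}\alpha)$. This vertex has label $s{\restriction}\alpha$. Since the projections are morphisms, $\pi_{\alpha\beta}(y'_\beta)=y'_\alpha$ for $\alpha\le\beta<\gamma$.

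By Lemma 3, let $h_\alpha\colon X_\alpha\to Y_\alpha$ be the isomorphism sending $x_\alpha$ to $y'_\alpha$. The morphisms $h_\alpha\pi_{\alpha\beta}$ and $\pi_{\alpha\beta}h_\beta$ both send $x_\beta$ to $y'_\alpha$, so they are equal. Thus $p_a=\bigcup_{\alpha<\gamma}h_\alpha$ is an isomorphism. The last claim holds because $h_\alpha$ depends only on $a{\restriction}\alpha$. ∎

### 3.4. The three properties

**Property 1.** If $s\mathrel{E}t$, then $M_s\cong M_t$ by Lemma 2 and Lemma 4 with $\gamma=\kappa$.

Conversely, suppose $M_s\cong M_t$. Then $M_s$ has both an $s$-thread $(x_\alpha)$ and a $t$-thread $(y_\alpha)$. The natural numbers $d(x_\alpha,y_\alpha)$ are nondecreasing in $\alpha$. Since $\operatorname{cf}\kappa>\omega$, they have a constant value $n$ from some $\alpha_0$ on.

For $\alpha_0\le\alpha\le\beta$, the map $\pi_{\alpha\beta}$ sends the path from $x_\beta$ to $y_\beta$ to a walk of length $n$ from $x_\alpha$ to $y_\alpha$. That walk must be the path between them. Hence the labels of the $i$th vertices of these paths are restrictions of a single $u_i\in2^\kappa$. Likewise, the labels of the $i$th edges are restrictions of a single $\kappa$-link, which joins $u_{i-1}$ and $u_i$. By Lemma 2,
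$$s=u_0\mathrel{E}u_1\mathrel{E}\cdots\mathrel{E}u_n=t,$$
so $s\mathrel{E}t$.

**Property 2.** While playing $\mathrm{EF}_\lambda(M_s,M_t)$, player II builds ordinals $\alpha_i<\kappa$ and a function $f$.

In round $i<\lambda$, let $\gamma_i=\sup_{j<i}\alpha_j$, with $\gamma_0=0$. She chooses $\alpha_i>\max(\gamma_i,\lambda)$ so large that the set picked by I lies below level $\alpha_i$. This is possible because $\kappa$ is regular. She sets $f(\xi)=\alpha_i$ for $\gamma_i\le\xi<\alpha_i$. She then answers with $p_{a_i}$, where
$$a_i=(s{\restriction}\alpha_i,\ t{\restriction}\alpha_i,\ \mathbf 0,\ f{\restriction}\alpha_i)$$
and $\mathbf 0$ is the zero function on $\alpha_i$. By Lemma 4 these answers are legal, provided each $a_i$ is a link.

Suppose $0<\delta\le\alpha_i$ and $f[\delta]\subseteq\delta$. Let $j$ be least with $\delta\le\alpha_j$. Then $\gamma_j\le\delta$, and $f(\gamma_j)=\alpha_j\ge\delta$ forces $\gamma_j=\delta$. So $\delta$ is the supremum of the smaller ordinals $\alpha_k$ $(k<j)$, where $j<\lambda<\alpha_0<\delta$. Thus $\delta$ is not regular. Condition $(*)$ therefore holds vacuously, and $a_i$ is a link.

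**Property 3.** Take the sentence that defines towers. Each $M_s$ satisfies it. Conversely, by Lemma 1 every tower has a thread, which is an $s$-thread for some $s$. Since $s\mathrel{E}s$, Lemmas 2 and 4 show that the tower is isomorphic to $M_s$.

### 3.5. One relation symbol

List the symbols as $Q_\xi$ $(\xi<\kappa)$, treating unary predicates as subsets of the diagonal. Replace each tower $X$ by the structure $X^+$ with universe $X\sqcup\kappa$ and the single relation
$$R=\{(\xi,x,y):X\models Q_\xi(x,y)\}\ \cup\ \{(\xi,\xi,\eta):\xi\le\eta<\kappa\}.$$

The formula $R(v,v,w)$ defines the copy of $(\kappa,\le)$, so isomorphisms $X^+\to Y^+$ fix this copy pointwise. Conversely, total and partial isomorphisms from $X$ to $Y$ extend by the identity on $\kappa$. Hence properties 1 and 2 pass to the $M_s^+$.

In a linear order, the $L_{\kappa^+\omega}$-formulas
$$\theta_\xi(v):\quad\forall w\,\Big(w<v\leftrightarrow\bigvee_{\eta<\xi}\theta_\eta(w)\Big)$$
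define the $\xi$th elements. So one sentence of $L_{\kappa^+\omega}$ can say the following:

- $R(v,v,w)$ orders a set $K$ in type $\kappa$;
- every other triple in $R$ has its first entry in $K$ and its other two entries outside $K$;
- the relations $R(\xi,\cdot,\cdot)$ make the complement of $K$ a tower.

This gives property 3 and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We first reduce to a vocabulary of size at most $\kappa$. The structure $M$ has only $\kappa$ tuples of length $<\kappa$. So there is a subvocabulary $\tau$ of size at most $\kappa$ such that tuples with the same atomic $\tau$-type have the same atomic type. Every symbol is then defined in $M$ by a quantifier-free $L_{\infty\kappa}(\tau)$-formula, namely a disjunction of atomic types.

Every $N\equiv_\lambda M$ obeys the same definitions. Expanding $\tau$-structures by these definitions changes neither partial nor total isomorphisms. Hence $\mathrm{No}_\lambda(M)=\mathrm{No}_\lambda(M{\restriction}\tau)$.

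We may therefore assume that $M$ has universe $\kappa$ and that its symbols are ordinals below $\kappa$. A structure on $\kappa$ in this vocabulary, identified with its atomic diagram, is a subset of $V_\kappa$.

Player II can always discard the pairs that involve no element chosen so far by I. So we may require her answers to have size $<\kappa$. Positions of the game are then elements of $V_\kappa$, and strategies are subsets of $V_\kappa$. A strategy for II is winning exactly when all its answers are legal. Thus the statement

> $N$ is a structure on $\kappa$ in the vocabulary of $M$, and $\sigma$ is a winning strategy for II in $\mathrm{EF}_\lambda(M,N)$

is first-order over $(V_\kappa,\in,N,\sigma)$, with $M$, its vocabulary and $\lambda$ as parameters.

Fix, as a further parameter, a bijection between $\kappa$ and $2\times V_\kappa$. Each $s\in2^\kappa$ then codes a pair $(N,\sigma)$ of subsets of $V_\kappa$, and every pair has a code. Put $N_s=N$ if the displayed statement holds, and $N_s=M$ otherwise.

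The $N_s$ are exactly the structures on $\kappa$ that are $\equiv_\lambda M$. Moreover, $N_s$ is uniformly first-order definable from $s$ and the parameters. Define
$$s\mathrel{E}t\iff\text{some } r\in2^\kappa\text{ codes an isomorphism from }N_s\text{ onto }N_t.$$
After the finitely many parameters are packed into one set $P$, this has the form (1). It is an equivalence relation with exactly $\mathrm{No}_\lambda(M)$ classes. ∎

## 5. A by-product

Property 1 needs no large cardinal. Give $2^\kappa$ and $\kappa^\kappa$ the bounded topology, in which a basic open set prescribes fewer than $\kappa$ coordinates. Topologise the set of ternary relations on $\kappa$ in the same way.

**Corollary C.** *Let $\kappa=\kappa^{<\kappa}$ be uncountable. Let $E$ be an equivalence relation on $2^\kappa$ that is the projection of a closed set $F\subseteq2^\kappa\times2^\kappa\times\kappa^\kappa$. Then $E$ is continuously reducible to isomorphism of ternary relations on $\kappa$.*

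Thus isomorphism is complete for $\Sigma^1_1$ equivalence relations in the sense of generalized descriptive set theory. Completeness was known under additional hypotheses, for example for successors of regular cardinals in $L$ [HK] and for $\Pi^1_2$-indescribable cardinals [AHKM]. Models with property 1 are constructed for inaccessible $\kappa$ in [SV1].

*Proof.* Redefine the $\alpha$-links, for $\alpha\le\kappa$, to be the restrictions to $\alpha$ of the members of $F\times\kappa^\kappa$. Lemma 2 now holds by definition. Since $F$ is closed, a quadruple of length $\kappa$ is a link whenever all its proper restrictions are. The construction of $M_s^+$ and the proof of property 1 use only these facts, closure of links under restriction, and $\kappa^{<\kappa}=\kappa>\omega$. So $s\mathrel{E}t$ if and only if $M_s^+\cong M_t^+$.

A $0$-tree has two vertices. For $0<\alpha<\kappa$, every $\alpha$-tree has exactly $\kappa$ vertices, because $E$ is reflexive and the last coordinate of a link is arbitrary. We can therefore build level $\alpha$ of $M_s$ on a vertex set that depends only on $\alpha$, with a labelled tree and base vertex that depend only on $s{\restriction}\alpha$.

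All the $M_s^+$ then have the same universe, which we identify with $\kappa$. Since $\kappa$ is regular, any fewer than $\kappa$ atomic facts about $M_s^+$ are decided by a proper initial segment of $s$. So $s\mapsto M_s^+$ is continuous. ∎
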